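# When do commuting affine bundle structures form a multiple affine bundle?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grabowski, Rotkiewicz and Urbański proved that double affine bundles, defined by intrinsic axioms, are locally trivial. We determine, for every $n$, exactly when $n$ affine bundle structures satisfying the interchange law form an $n$-affine bundle. One criterion needs to be checked near a single point of each orbit, together with simple connectivity. A second criterion is a Helly-type intersection property. In contrast with vector bundles, for every $n\ge3$ it is not enough that any $n-1$ of the structures form an $(n-1)$-affine bundle. We also classify contact $n$-affine bundles and show that Reeb chords give their duality pairings, which addresses the problem posed at the end of the paper of Grabowski, Rotkiewicz and Urbański.

## 1. Introduction

### Previous results

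In [GRU] a *double affine bundle* is a commutative square of affine bundles $A\to A_i\to M$, $i=1,2$, such that

- (i) the projections are morphisms of affine bundles;
- (ii) $A\to A_1\times_MA_2$ is onto;
- (iii) the two affine combination maps satisfy the interchange law.

Theorem 2.1 of [GRU] says that such a square is locally trivial. For $n\geq 3$, $n$-affine bundles are introduced in [GRU, §7] only through atlases, or as level sets in $n$-vector bundles. Bruce, Grabowska and Grabowski [BGG] identify them with certain multiple filtered bundles, and show that filtered bundles split. Their theory also starts from an atlas. To my knowledge, no intrinsic characterization was known for $n\ge3$.

For vector bundles, pairwise compatibility is enough to give charts and global splittings for all $n$. This is due to Grabowski and Rotkiewicz [GR] and Heuer and Jotz Lean [HJ]. These proofs use the zero sections, and the affine analogue of their statement is false (Theorem C).

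The link between distributivity and Chinese-remainder conditions, which motivates condition (H) below, is known in algebra; see Simeu and Van der Linden [SV] and Gran [Gr].

### Setting

Manifolds are smooth, Hausdorff and second countable. Put $N=\{1,\dots,n\}$. Let $A$ carry affine bundle structures $\pi_i:A\to A_i$, $i\in N$. We use the following notation.

- $F_i(x)$ is the $i$-fibre through $x$, and $x\sim_iy$ means $y\in F_i(x)$.
- $a_i^t(x,y)=(1-t)x+ty$, computed in an $i$-fibre.
- $V_i=\ker T\pi_i$, and $x+_iv$ is the translate of $x$ by $v\in V_i(x)$.
- For subspaces $L_i\subset L$, we write $L_{\cap I}=\bigcap_{i\in I}L_i$ and $L_{+J}=\sum_{j\in J}L_j$, with $L_{\cap\emptyset}=L$ and $L_{+\emptyset}=0$.

An *$(i,j)$-square* consists of four points $x_{ab}$, $a,b\in\{0,1\}$, with $x_{0b}\sim_ix_{1b}$ and $x_{a0}\sim_jx_{a1}$. We call $A$ a *commuting system* if, for all $i\ne j$, all $(i,j)$-squares and all $s,t\in\mathbb R$, both sides of

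$$a_j^t\big(a_i^s(x_{00},x_{10}),a_i^s(x_{01},x_{11})\big)=a_i^s\big(a_j^t(x_{00},x_{01}),a_j^t(x_{10},x_{11})\big)\tag{1}$$

are defined and equal. We assume no structure on the bases $A_i$ and no surjectivity axiom. A *morphism* is a smooth map that sends $i$-fibres affinely into $i$-fibres, for every $i$.

For $J\subset N$, the *$J$-orbit* $O_J(x)$ is the class of $x$ under the equivalence relation generated by the $\sim_j$, $j\in J$. An *orbit* is an $N$-orbit.

A *model* is a product $U\times W$, where $U$ is a manifold and $W=\bigoplus_{\emptyset\ne I\subset N}W^I$ is a finite-dimensional vector space. Its $i$-fibres are the cosets of $W_i=\bigoplus_{I\ni i}W^I$. An *$n$-affine bundle* over $M$ is a system $A\to M$ that is locally over $M$ isomorphic to a model. By Lemma 2 below, this agrees with the atlas definition in [GRU, §7]. A Whitney sum $\bigoplus_{I\neq\emptyset} E^I$ of vector bundles over $M$ is an example, which we call *split*.

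A *uniformization* is a morphism $\Phi:U\times W\to A$ that is a local diffeomorphism and maps every $i$-fibre bijectively onto an $i$-fibre, for every $i$.

A point $x$ is *regular* if

- **(R1)** near $x$, every $V_i+V_j$ has constant rank and is involutive;
- **(R2)** the subspaces $V_i(x)\subset T_xA$ generate a distributive lattice.

The *Helly condition* is:

- **(H)** Let $K,J\subset N$ be disjoint. If fibres $F_k$ of $\pi_k$ ($k\in K$) and one $J$-orbit meet pairwise, then they have a common point.

### Results

**Theorem A.** *Let $A$ be a commuting system.*

1. *A point is regular if and only if it lies in the image of a uniformization. Hence the regular points form an open union of orbits. On this set all $V_{\cap I}$ and $V_{+J}$ have locally constant rank, and the orbits are the leaves of $V_{+N}$.*
2. *For every uniformization $\Phi$ and every $b\in U$, the map $\Phi(b,\cdot)$ is the universal covering of an orbit. Its deck transformations are polynomial automorphisms of the model $W$.*

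Orbits of regular points always carry the leaf topology.

**Theorem B.** *Let $A$ be a commuting system whose orbits are the fibres of a surjective submersion $\rho:A\to M$, with $M$ connected. The following are equivalent.*

- *(a) $A$ is an $n$-affine bundle over $M$.*
- *(b) $A$ is isomorphic over $M$ to a split $n$-affine bundle.*
- *(c) Every fibre of $\rho$ is simply connected and contains a regular point.*
- *(d) Condition (R1) holds everywhere, and (H) holds.*

The hypothesis on $\rho$ is clearly necessary for (a).

Theorem B contains [GRU, Theorem 2.1]. Axioms (i) and (iii) give (1). Axioms (i) and (ii) show that the orbits are the fibres of $\rho:A\to M$ and that $V_1+V_2=\ker T\rho$. Finally, (H) is automatic for $n=2$.

For general $n$, suppose that every pair of structures is a double affine bundle. Then (1) and (R1) hold, so, given $\rho$, **the structures form an $n$-affine bundle exactly when (H) holds**. For $n=3$, (H) just says that three pairwise intersecting fibres have a common point.

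The next theorem shows that the hypotheses cannot be checked on proper subfamilies.

**Theorem C.** *For every $n\ge3$, each of the following occurs for a commuting system in which any $n-1$ of the structures form an $(n-1)$-affine bundle.*

1. *$A=\mathbb R^n$ is a single orbit with no regular point. There is not even a local chart whose coordinates are affine for all $n$ structures. For $n\ge4$, pairwise intersecting fibres nevertheless have a common point, so orbits cannot be omitted from (H).*
2. *All points are regular and $A$ is a single orbit, but $A$ is not simply connected. The fundamental group of any complete flat affine manifold occurs.*
3. *All points are regular and all orbits are simply connected, but the orbits are not closed.*

Finally, **Theorem D** (§7) classifies contact $n$-affine bundles and describes their duality pairings.

Lemmas 1 and 2 and the splitting argument (a)⇒(b) are standard, and are included for completeness. The new content lies in Theorem A, the criteria (c) and (d), and Theorems C and D. The proofs do not use the known case $n=2$.

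## 2. Two elementary lemmas

The first lemma is a form of Jónsson's distributivity criterion [J].

**Lemma 1.** *For subspaces $L_1,\dots,L_n$ of a finite-dimensional space $L$, the following are equivalent.*

1. *They generate a distributive lattice.*
2. *For all $I\subset N$,*
$$L_{\cap I}\cap L_{+(N\setminus I)}=\sum_{j\notin I}L_{\cap(I\cup j)}.\tag{2}$$
3. *There is a decomposition $L=\bigoplus_{I\subset N}E^I$ with $L_i=\bigoplus_{I\ni i}E^I$.*

*Proof.* The implications 3⇒1⇒2 are clear. Assume (2), and let $E^I$ be a complement of $\sum_{j\notin I}L_{\cap(I\cup j)}$ in $L_{\cap I}$. Downward induction gives $L_{\cap I}=\sum_{K\supset I}E^K$.

It remains to see that the sum is direct. Suppose $\sum e_K=0$ with $e_K\in E^K$, and let $I$ be minimal with $e_I\ne0$. Every other nonzero $e_K$ has $K\not\subset I$, so it lies in $L_{+(N\setminus I)}$. Thus $e_I$ lies in the left side of (2). This forces $e_I=0$, a contradiction. ∎

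For commuting vector bundle structures, the $V_i$ at a point of the common zero section are the kernels of commuting projections. So (R2) is automatic there, which explains why it does not appear in [GR, HJ].

In a model, give each coordinate $z^\alpha$ a *type* $\tau_\alpha\subset N$. Coordinates on $U$ have type $\emptyset$, and linear coordinates on $W^I$ have type $I$. A *box* is a product of open intervals in these coordinates. An *$i$-slice* of a box is its intersection with an $i$-fibre.

A smooth function has *degree $\le I$* if it is affine on $i$-slices (or $i$-fibres) for $i\in I$, and constant on them for $i\notin I$. A map into a model is a morphism if and only if each component of type $I$ has degree $\le I$.

**Lemma 2.** *On a box, the functions of degree $\le I$ are exactly the sums of terms*
$$c(b)\,z^{\alpha_1}\cdots z^{\alpha_r},\qquad r\ge0,$$
*where $c$ is a smooth function of $b\in U$ and $\tau_{\alpha_1},\dots,\tau_{\alpha_r}$ are pairwise disjoint nonempty subsets of $I$.*

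*Proof.* A function $f$ has degree $\le I$ if and only if $\partial_\alpha f=0$ whenever $\tau_\alpha\not\subset I$, and $\partial_\alpha\partial_\beta f=0$ whenever $\tau_\alpha\cap\tau_\beta\ne\emptyset$. The case $\alpha=\beta$ shows that $f$ is a polynomial of degree at most one in each coordinate of nonempty type. The remaining equations say that only the listed monomials occur. ∎

If $f$ has degree $\le I$, it follows that $\partial_\alpha f$ has degree $\le I\setminus\tau_\alpha$. Also, if $J\cap K=\emptyset$, a product of functions of degrees $\le J$ and $\le K$ has degree $\le J\cup K$.

## 3. Proof of Theorem A

Let $x$ be regular. We first straighten the $n$ foliations near $x$. We then make the chart affine for one structure at a time.

### Step 1: constant ranks

We show by induction on $|I|$ that $V_{\cap I}$ has constant rank near $x$. For $|I|\le2$ this follows from (R1). Otherwise write $I=K\sqcup\{i,j\}$. At every point,

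$$\dim V_{\cap I}\ \ge\ \dim V_{\cap(K\cup i)}+\dim V_{\cap(K\cup j)}-\dim\big(V_{\cap K}\cap(V_i+V_j)\big),$$

and equality holds at $x$ by (R2).

The first two terms on the right are constant near $x$, by induction. The dimension of an intersection of subbundles is upper semicontinuous. So near $x$ the right side is at least its value at $x$, while the left side is at most its value at $x$. Hence $\dim V_{\cap I}$ is constant near $x$.

### Step 2: a chart adapted to all the foliations

By Lemma 1, $T_xA$ has a basis $e_\alpha$, with types $\tau_\alpha\subset N$, such that $V_i(x)$ is spanned by the $e_\alpha$ with $i\in\tau_\alpha$. By Step 1 we can extend each $e_\alpha$ to a local section of $V_{\cap\tau_\alpha}$. Near $x$ these sections form a frame, and those with $i\in\tau_\alpha$ span $V_i$. Therefore every $V_{+J}$ has constant rank near $x$. It is involutive by (R1).

The dual covector $e^\alpha\in T_x^*A$ annihilates $V_{+(N\setminus\tau_\alpha)}(x)$. By the Frobenius theorem, this distribution has a local first integral $z^\alpha$ with $z^\alpha(x)=0$ and $d_xz^\alpha=e^\alpha$. The $z^\alpha$ form a chart. Counting dimensions gives
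$$V_i=\bigcap_{\alpha:\ i\notin\tau_\alpha}\ker dz^\alpha .$$

Regard $z^\alpha$ as a model coordinate of type $\tau_\alpha$. The inverse chart is a map $\phi_0:B\to A$ on a small box $B$ centred at $0$. It sends $i$-slices into $i$-fibres, for every $i$.

### Step 3: successive linearization

Put $B_k=B+W_1+\dots+W_k$. This is again a box, and $B_n=U\times W$, where $U$ is the factor of $B$ of type $\emptyset$. We construct smooth maps $\phi_k:B_k\to A$ with the following properties:

- (α) $\phi_k$ sends $j$-slices into $j$-fibres, for all $j$;
- (β) $\phi_k$ is affine on $j$-slices, for $j\le k$;
- (γ) $\phi_k$ has the same value and derivative at $0$ as $\phi_0$.

Suppose $\phi=\phi_{k-1}$ has been constructed. Let $h_t$ be the linear map that multiplies by $t$ the coordinates whose type contains $k$, and fixes the others. If $z\in B_k$, then $h_tz\in B_{k-1}$ for small $|t|$. By (α), the curve $\phi(h_tz)$ stays in one $k$-fibre. Define

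$$\phi_k(z)=\phi(h_0z)+_kT_{h_0z}\phi\,(z-h_0z).$$

This is an affine version of the vertical lift used in [GR]. The map $\phi_k$ is smooth, sends $k$-slices affinely into $k$-fibres, and satisfies (γ). Writing the derivative as a limit of difference quotients gives

$$\phi_k(z)=\lim_{t\to0}\psi_t(z),\qquad \psi_t(z)=a_k^{1/t}\big(\phi(h_0z),\phi(h_tz)\big).$$

Let $j\ne k$, and let $z,z'\in B_k$ with $z'-z\in W_j$. Since $h_t$ preserves $W_j$, the points
$$\phi(h_0z),\quad\phi(h_tz),\quad\phi(h_0z'),\quad\phi(h_tz')$$
form a $(k,j)$-square for small $|t|$. The left side of (1) is defined, so $\psi_t(z)\sim_j\psi_t(z')$. Letting $t\to0$ gives (α).

Suppose moreover that $j<k$, and put $z_s=(1-s)z+sz'$. By (β) for $\phi$,
$$\phi(h_tz_s)=a_j^s\big(\phi(h_tz),\phi(h_tz')\big)$$
for small $|t|$, including $t=0$. So (1) gives
$$\psi_t(z_s)=a_j^s\big(\psi_t(z),\psi_t(z')\big).$$
Letting $t\to0$ gives (β).

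Thus $\Phi=\phi_n:U\times W\to A$ is a morphism, $\Phi(0)=x$, and $T_0\Phi$ is invertible.

### Step 4: invertibility spreads along orbits

Let $\Omega$ be the open set where $T\Phi$ is invertible. In bundle coordinates for the $i$-th structures, $\Phi$ has the form
$$(q,y)\mapsto\big(f(q),\,L(q)y+c(q)\big).$$
The ranks agree and the base dimensions agree. So the Jacobian is block triangular, with square diagonal blocks $Df(q)$ and $L(q)$ that do not depend on $y$. Hence $\Omega$ is a union of $i$-fibres, and $\Phi$ maps each of them bijectively onto an $i$-fibre.

This holds for all $i$, so $\Omega=U'\times W$ for a neighbourhood $U'$ of $0$. The restriction of $\Phi$ to $\Omega$ is a uniformization.

Conversely, let $\Phi$ be any uniformization. Then $T\Phi$ carries $W_i$ onto $V_i$. So all points of the image are regular, and all $V_{\cap I}$ and $V_{+J}$ have constant rank there. The image is open. Since fibres map onto fibres,

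$$\Phi\big(\{b\}\times(w+W_{+J})\big)=O_J\big(\Phi(b,w)\big).\tag{3}$$

In particular the image is a union of orbits. By (3), each of these orbits is an open subset of a leaf of $V_{+N}$. Leaves are connected and partitioned by orbits, so the orbits are the leaves. This proves part 1.

### Step 5: the covering property

By (3), $f=\Phi(b,\cdot)$ is a surjective local diffeomorphism from $W$ to an orbit. Let $\Gamma$ be the group of automorphisms $g$ of the model $W$ with $fg=f$. They are polynomial by Lemma 2.

Suppose $f(w)=f(w')$. There is a local diffeomorphism $g_0$ with $g_0(w)=w'$ and $fg_0=f$. Its derivative preserves each $W_i$, and $f$ is an affine bijection on each $i$-fibre. So on small boxes, $g_0$ and $g_0^{-1}$ send $i$-slices affinely into $i$-fibres.

By Lemma 2, both germs extend to polynomial morphisms $W\to W$. The two composites of these extensions equal the identity on open sets, hence everywhere. So $g_0$ extends to an automorphism $g$.

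The morphisms $fg$ and $f$ agree on a nonempty open set $Q$. An affine map is determined by its restriction to an open set. So they agree on $Q+W_1$, then on $Q+W_1+W_2$, and finally on $W$. Thus $g\in\Gamma$, and $\Gamma$ is transitive on the fibres of $f$.

Now let $Q\subset W$ be any open set on which $f$ is injective. If $g\in\Gamma$ and $gQ\cap Q\ne\emptyset$, then $g$ is the identity on the open set $Q\cap g^{-1}Q$, so $g=\mathrm{id}$. Hence
$$f^{-1}(fQ)=\bigsqcup_{g\in\Gamma}gQ,$$
and $f$ is a covering with deck group $\Gamma$. ∎

## 4. The Helly condition

**Proposition 3.** *Suppose a commuting system satisfies (H), and satisfies (R1) everywhere. Then every point is regular and every orbit is simply connected.*

*Proof.* We use induction on $n$. The case $n=1$ is trivial. The hypotheses pass to subfamilies, so we may assume the conclusion for every proper subfamily. Write $F_I(x)=\bigcap_{i\in I}F_i(x)$.

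**Intersections of fibres.** Let $i\neq j$ and $y,y'\in F_i(x)\cap F_j(x)$. Then $(x_{00},x_{10},x_{01},x_{11})=(y,y',y,y)$ is an $(i,j)$-square, so $a_i^s(y,y')\sim_jy$. Hence $F_i(x)\cap F_j(x)$ is an affine subspace of $F_i(x)$. By (R1), the restriction of $\pi_j$ to $F_i(x)$ has constant rank. So this subspace has tangent space $V_i\cap V_j$.

Two subspaces always generate a distributive lattice, so Theorem A applies to the pair of structures $i,j$ at every point. A uniformization of this pair shows that $V_i\cap V_j$ is invariant under the translations of each $i$-fibre. Taking intersections, we obtain for $i\in K$:

$$F_K(x)=x+_iV_{\cap K}(x),\quad\text{and }V_{\cap K}\text{ is translation invariant along }F_i(x).\tag{4}$$

**Intersections with orbits.** We claim that, for $i\in I$ and $I\cap J=\emptyset$,

$$F_I(x)\cap O_J(x)=x+_i\sum_{j\in J}V_{\cap(I\cup j)}(x).\tag{5}$$

The inclusion $\supset$ follows from (4). We prove $\subset$ by induction on $|J|$, the case $J=\emptyset$ being trivial.

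Let $y$ lie in the left side. Choose $j\in J$ and put $J'=J\setminus\{j\}$. The subfamily $J$ is proper, so it has a uniformization $\Phi$ with $x=\Phi(b,w)$. By (3), $y=\Phi(b,w+v+v')$ for some $v\in W_j$ and $v'\in W_{+J'}$. The point $\Phi(b,w+v)$ lies in $F_j(x)\cap O_{J'}(y)$.

Also $y\in F_k(x)\cap O_{J'}(y)$ for $k\in I$. So the fibres $F_k(x)$, $k\in I\cup\{j\}$, and the orbit $O_{J'}(y)$ meet pairwise. By (H) they have a common point $z$. Then
$$z\in x+_iV_{\cap(I\cup j)}(x),\qquad y\in F_I(z)\cap O_{J'}(z).$$
The claim for $J'$, together with (4), now proves (5).

**Regularity.** Fix an orbit $O$. For $\emptyset\ne I\subsetneq N$, put
$$d_I=\dim\big(V_{\cap I}\cap V_{+(N\setminus I)}\big).$$
By the induction hypothesis and Theorem A, the two distributions being intersected have locally constant rank. So $d_I$ is upper semicontinuous. Choose $x\in O$ minimizing $\sum_Id_I$. Then each $d_I$ is constant on the points of $O$ near $x$. In particular it is constant near $x$ on $F_I(x)$.

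Put $J=N\setminus I$. Let $g$ be a submersion near $x$ whose fibres are plaques of $V_{+J}$. The restriction of $g$ to $F_I(x)$ has constant rank near $x$. So its level set through $x$ is, near $x$, a submanifold with tangent space $(V_{\cap I}\cap V_{+J})(x)$. This level set lies in $F_I(x)\cap O_J(x)$. By (5),
$$(V_{\cap I}\cap V_{+J})(x)\subset\sum_{j\in J}V_{\cap(I\cup j)}(x).$$
The reverse inclusion is trivial, and so is (2) for $I=\emptyset$ and $I=N$. By Lemma 1, $x$ is regular. By Theorem A, every point of $O$ is regular.

**Simple connectivity.** Let $f=\Phi(b,\cdot):W\to O$ be a covering given by Theorem A, and suppose $f(w)=f(w')=x$. Put $J=N\setminus\{1\}$, and write $w'=w+v+v'$ with $v\in W_1$ and $v'\in W_{+J}$. Then
$$f(w+v)=x+_1T_wf(v)\ \in\ F_1(x)\cap O_J(x).$$
By (5), $T_wf(v)\in V_{+J}(x)$, so $v\in W_{+J}$. Hence $w$ and $w'$ lie in the same coset of $W_{+J}$.

If we forget the first structure and absorb $W^{\{1\}}$ into $U$, then $\Phi$ is a uniformization for the subfamily $J$. So the restriction of $f$ to this coset is a covering of a $J$-orbit. That orbit is simply connected by induction, so $w=w'$. Thus $f$ is a diffeomorphism. ∎

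## 5. Proof of Theorem B

**(b)⇒(d).** Condition (R1) is clear. The sets in (H) meet pairwise, so they lie in a single fibre $\prod_IE^I_m$. Each of them is a product whose factors are either single points or whole spaces $E^I_m$. Pairwise intersecting sets of this form have a common point, as one sees factor by factor.

**(d)⇒(c) and (c)⇒(a).** We first make an observation about any uniformization $\Phi$. By (3), $\Phi(b,\cdot)$ is an immersion of $W$ onto a fibre of $\rho$. By Sard's theorem, $W$ and this fibre have the same dimension. So $V_{+N}=\ker T\rho$ on the regular set, and there the leaves are the fibres of $\rho$ as manifolds. Proposition 3 now gives (d)⇒(c).

Assume (c), and let $m\in M$. By Theorem A there is a uniformization $\Phi$ whose image contains $\rho^{-1}(m)$. We have $\rho\Phi(b,w)=r(b)$ for a submersion $r:U\to M$, and $\dim U=\dim M$ by the observation. Shrink $U$ so that $r$ is a diffeomorphism onto a neighbourhood of $m$.

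Each $\Phi(b,\cdot)$ is a covering of a simply connected fibre, so it is bijective. Hence $\Phi:U\times W\to\rho^{-1}(rU)$ is a diffeomorphism. It maps $i$-fibres affinely onto $i$-fibres, so it is an isomorphism.

Finally, the numbers
$$\dim W^I=\dim V_{\cap I}-\dim\sum_{j\notin I}V_{\cap(I\cup j)}$$
are locally constant on $M$, hence constant. So one space $W$ serves for all charts.

**(a)⇒(b).** This is the usual splitting argument; compare [BGG]. Let $I\ne\emptyset$. By Lemma 2, the functions of degree $\le I$ on the fibres of $\rho$ form a vector bundle $P_I\to M$. The monomials of that lemma give local frames.

Let $Q_I\subset P_I$ be spanned by the products of two functions of degrees $\le J$ and $\le K$, where $J$ and $K$ are disjoint proper subsets of $I$. In a chart, $Q_I$ is spanned by all the monomials except the coordinates of type $I$. So it is a subbundle. Choose a complement $C_I$ and put $E^I=C_I^*$.

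Evaluation of functions defines a morphism $A\to\bigoplus_IE^I$. In suitable local frames it has the form
$$\tilde z^\alpha=z^\alpha+(\text{a section of }Q_{\tau_\alpha}).$$
The added term involves only coordinates of types strictly contained in $\tau_\alpha$. By induction on $|\tau_\alpha|$, we can solve for $z^\alpha$ as a function of $\tilde z$ of degree $\le\tau_\alpha$. So the morphism is an isomorphism. ∎

## 6. Proof of Theorem C

Since $n\ge3$, every pair of structures lies in a subfamily of size $n-1$. So the commutation law follows once these subfamilies are shown to be $(n-1)$-affine bundles.

**Example 1.** Let $A=\mathbb R^{n-1}\times\mathbb R$, with coordinates $(x,c)$. Put
$$D_i=\partial/\partial x_i\quad(i<n),\qquad D_n=D_1+\dots+D_{n-1},\qquad g=x_1\cdots x_{n-1}.$$
The $i$-fibres are the planes tangent to $D_i$ and $\partial_c$. For $i<n$ they carry the standard affine structure. For $i=n$, pull the standard structure back by $(x,c)\mapsto(x,c+f(x))$, where $f$ is a polynomial with $D_n^2f=g$. The result does not depend on the choice of $f$. Clearly $A$ is a single orbit.

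The first $n-1$ structures form a model over a point. Now omit a structure $k<n$ instead. The $D_i$ with $i\ne k$ form a basis of $\mathbb R^{n-1}$; let $t_i$ be the dual coordinates. Integrate $g$ twice in $t_n$, starting from $t_n=0$. This gives a polynomial $f_k$ with
$$D_n^2f_k=g,\qquad D_i^2f_k=0\quad(i\ne k,n).$$
So the $t_i$, of types $\{i\}$, and $c+f_k$, of type $N\setminus\{k\}$, are model coordinates for this subfamily.

Suppose a function $F$ on a small box is affine for all $n$ structures. Lemma 2, applied to the first $n-1$ structures, gives $F=\lambda c+h(x)$. Here $\lambda$ is constant and $h$ is a polynomial of total degree at most $n-1$. Affineness for the last structure means $D_n^2h=\lambda g$. Comparing degrees gives $\lambda=0$.

So all such functions are independent of $c$, and they cannot form a chart. By Theorem A, no point is regular.

If $n\ge4$, any three of the $D_i$ are independent. Three pairwise intersecting lines with independent directions are concurrent. So any pairwise intersecting lines with distinct directions $D_i$ all pass through one point. The fibres are the products of such lines with $\mathbb R$, so pairwise intersecting fibres have a common point.

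**Example 2.** Let a discrete group $\Gamma$ act freely, properly and affinely on an affine space $X$. For instance, let $\mathbb Z$ act on $\mathbb R$ by translations. Put $A=X^n/\Gamma$, with the diagonal action, and let the $i$-th structure move the $i$-th factor.

The $k$-th projection $A\to X/\Gamma$ is a bundle with fibre $X^{n-1}$. Its transition maps act affinely on each factor. So the structures $i\ne k$ form an $(n-1)$-affine bundle. The quotient map $X^n\to A$ is a surjective uniformization, $A$ is a single orbit, and its fundamental group is $\Gamma$.

**Example 3.** Let $A=\mathbb R^{n-1}\times\mathbb T^2$, with points $(x,\vartheta)$, and let $\xi$ be a constant vector field of irrational slope on $\mathbb T^2$. Define the structures by the flows of
$$X_i=\partial/\partial x_i\quad(i<n),\qquad X_n=X_1+\dots+X_{n-1}+\xi .$$
The first $n-1$ structures form a model over $\mathbb T^2$. If we omit $k<n$, we again get a model. Its base point is $\vartheta-x_k\xi$, and its fibre coordinates are $x_i-x_k$ (for $i\ne k,n$) and $x_k$.

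The $X_i$ commute and are independent, so all points are regular. They generate a free $\mathbb R^n$-action whose orbits are dense and of codimension one. ∎

## 7. Contact $n$-affine bundles

The last paragraph of [GRU] poses the following problem. How does a contact structure on an abstract $n$-affine bundle determine pairings between $(n-1)$-affine bundles related to its sides? No definition of compatibility is fixed there. We use the following one, which is satisfied by the contact bundle of [GRU, §6].

Let $n\ge2$. A *contact $n$-affine bundle* is an $n$-affine bundle $A\to M$ with $\dim A=2m+1$, together with a contact form $\theta$, such that for every $i$:

- $\pi_i$ has rank $m+1$;
- $\theta$ is a fibrewise affine function on the affine bundle $T\pi_i:TA\to TA_i$.

Write $\theta=\sum\theta_\alpha\,dz^\alpha$ in model coordinates. The second condition says that $\theta_\alpha$ is constant on $i$-fibres if $i\in\tau_\alpha$, and affine on them otherwise. In other words,

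$$\theta_\alpha\text{ has degree}\le N\setminus\tau_\alpha.\tag{6}$$

Each base $A_i$ is an $(n-1)$-affine bundle, whose coordinates are those with $i\notin\tau_\alpha$. Similarly, let $A_{ij}$ be the base whose coordinates are those with $i,j\notin\tau_\alpha$.

**The basic example.** Let $E$ be an $(n-1)$-affine bundle with structures indexed by $N\setminus\{i\}$, and with model coordinates $q^\mu$. On $J^1E=T^*E\times\mathbb R$ take the form
$$\theta_0=du-\sum p_\mu\,dq^\mu .$$
Give $p_\mu$ the type $N\setminus\tau_\mu$, and give $u$ the type $N$. Under a change of chart,
$$p_\mu=\sum_\nu p'_\nu\,\partial q'^\nu/\partial q^\mu .$$
The derivative vanishes unless $\tau_\mu\subset\tau_\nu$, and in that case it has degree $\le\tau_\nu\setminus\tau_\mu$. So the transition maps are morphisms. For each $k$, exactly one of $q^\mu,p_\mu$ has type containing $k$, so all fibres have dimension $\dim E+1$. Condition (6) is clear. Thus $J^1E$ is a contact $n$-affine bundle.

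We recall some terms from [GRU]. A *special* affine bundle has a distinguished nowhere vanishing section of its model vector bundle. Its *adjoint* has the opposite section. Its *dual* consists of the fibrewise affine functions with derivative $1$ along that section, and the distinguished section of the dual is the constant function $1$. A multiple affine bundle is *special* if it has a distinguished nowhere vanishing section of its core, the vector bundle of translations in the coordinates of top type.

**Theorem D.** *Let $(A,\theta)$ be a contact $n$-affine bundle over a connected manifold $M$.*

1. *For each $i$ there is an isomorphism $(A,\theta)\cong(J^1A_i,\theta_0)$ over $A_i$. Hence $A\mapsto A_n$ is a bijection from isomorphism classes of contact $n$-affine bundles over $M$ to isomorphism classes of $(n-1)$-affine bundles over $M$.*
2. *The distribution $V_i\cap\ker\theta$ is integrable, with Legendrian leaves. Its leaf space $Z_i$ is canonically a special $(n-1)$-affine bundle. The distinguished section generates the Reeb flow $\ell\mapsto\ell+t$, and $Z_i/\mathbb R=A_i$.*
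3. *Let $i\ne j$, and let $\ell\in Z_i$ and $\ell'\in Z_j$ lie over the same point of $A_{ij}$. There is exactly one number $t=\langle\ell,\ell'\rangle$ such that $\ell$ meets $\ell'+t$. The map $\ell'\mapsto\langle\cdot,\ell'\rangle$ is an isomorphism from the adjoint of $Z_j\to A_{ij}$ onto the dual of $Z_i\to A_{ij}$.*

Thus the pairing is the signed length of a Reeb chord between two Legendrian leaves. Part 1 is an affine counterpart of the normal forms for symplectic $n$-vector bundles [GR, §6] and for linear contact structures [G]. Like those, it rests on contraction with an Euler field.

*Proof.* We may take $i=n$ and, by Theorem B, assume that $A$ is split. Then $\pi_n$ is a vector bundle. Let $q^\mu$ be its base coordinates, $w^k$ its linear fibre coordinates, and $\Delta$ its Euler field.

**Part 1.** By (6), the coefficient of $dw^k$ in $\theta$ is a function $c_k(q)$. Again by (6), the globally defined function
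$$u=\theta(\Delta)=\sum c_k(q)w^k$$
has degree $\le N$. The form $du-\theta$ vanishes on $V_n$, so
$$du-\theta=\sum p_\mu\,dq^\mu,\qquad p_\mu=\partial_\mu u-\theta_\mu .$$
Each $p_\mu$ has degree $\le N\setminus\tau_\mu$. Hence $\Psi=(q,p,u):A\to J^1A_n$ is a globally defined morphism with $\Psi^*\theta_0=\theta$.

Both manifolds have dimension $2m+1$, and $\Psi$ pulls $\theta_0\wedge(d\theta_0)^m$ back to a volume form. So $\Psi$ is a local diffeomorphism. All fibres on both sides have dimension $m+1$. Therefore $\Psi$ maps $k$-fibres bijectively onto $k$-fibres, for every $k$. It also covers the identity of $A_n$, so it is an isomorphism.

An isomorphism $E\cong E'$ lifts to an isomorphism $J^1E\cong J^1E'$, by the transformation rule for the $p_\mu$. This gives the bijection.

**Part 2.** In $J^1A_n$, the distribution $V_n\cap\ker\theta_0$ is spanned by the $\partial/\partial p_\mu$, and the Reeb field is $\partial_u$. So $Z_n=A_n\times\mathbb R$. Giving $u$ the type $N\setminus\{n\}$ makes this a special $(n-1)$-affine bundle, with distinguished section $\partial_u$.

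For $j\ne n$, the quotient map $A\to Z_n$ sends $j$-fibres affinely onto $j$-fibres. This property determines the structures on $Z_n$, so they do not depend on the splitting.

**Part 3.** Write $q=(x,y)$, where $y$ consists of the coordinates whose type contains $j$. Write $p=(\xi,\eta)$ accordingly. Then $x$ gives coordinates on $A_{nj}$, and
$$\theta=du-\xi\cdot dx-\eta\cdot dy .$$
The $j$-fibres are the level sets of $(x,\eta)$. On each of them $\theta=dv$, where $v=u-\eta\cdot y$. So $Z_j$ has coordinates $(x,\eta,v)$, and its Reeb field is $\partial_v$. The functions $\eta$ and $v$ are affine on the $n$-fibres of $A$, so they are affine fibre coordinates for $Z_j\to A_{nj}$.

Let $\ell=(x,y,u)$ and $\ell'=(x,\eta,v)$. Then $\ell$ meets $\ell'+t$ exactly when $u-\eta\cdot y=v+t$. Thus
$$\langle\ell,\ell'\rangle=u-\eta\cdot y-v .$$
This depends affinely on $(\eta,v)$. As $(\eta,v)$ varies, it runs exactly once through the affine functions of $(y,u)$ whose $u$-derivative is $1$. Replacing $\ell'$ by $\ell'+s$ subtracts the constant $s$. This is the asserted duality. ∎
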